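\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}

\begin{document}

\title{Compactness and finiteness of positive standing waves for Schr\"odinger equations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\sc Abstract.} -
We study the set of all positive solutions of $-\Delta u+a(x)u+b(x)u^q-u^p=0$, $u\in H^1(\R^N)$, where $N\ge2$, $1<q<p$, $p$ is subcritical, $a\to a_\infty>0$ and $b\to0$ at infinity. We assume no symmetry, no smallness and no bound on the energy.

Cerami and Molle suggested that this set should be finite when $a\le a_\infty$ and $b=0$. We prove that it is compact, has finitely many components and is generically finite in two situations: when $a$ increases to $a_\infty$ in a regular way, and when $b=0$ and $a-a_\infty\not\equiv0$ has one sign and is $o(w^2)$, $w$ being the ground state at infinity. If $|a-a_\infty|+|b|=O(w)$, we prove that the set is bounded in $H^1$. Hence the restriction on the decay exponent in the multi-bump theorems of Cerami--Passaseo--Solimini and Cerami--Molle is necessary. Both thresholds, $o(w^2)$ and $O(w)$, are optimal.}

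\section{Introduction}

We are interested in the size of the set $\cS$ of all positive solutions to
$$
(P)\qquad -\Delta u+a(x)u+b(x)u^q-u^p=0\ \text{ in }\R^N,\qquad u\in H^1(\R^N),
$$
where $N\ge2$, $1<q<p$, and $p<\frac{N+2}{N-2}$ if $N\ge3$. The coefficients satisfy
$$
(h_1)\qquad a,b\in L^\infty(\R^N),\quad \inf a>0,\quad \lim_{|x|\to\infty}a(x)=a_\infty,\quad \lim_{|x|\to\infty}b(x)=0 .
$$
By scaling we take $a_\infty=1$. We denote by $w$ the positive radial solution in $H^1(\R^N)$ of $-\Delta w+w=w^p$.

Let us recall what is known when $b=0$. If $a\le1$ there is a ground state \cite{L}. If $a$ tends to $1$ from above fast enough, there is a positive solution of higher energy \cite{BLi,BL}. The same holds in exterior domains \cite{BC,BL}.

Slow decay from above produces solutions with arbitrarily many bumps. This was proved by Wei and Yan \cite{WY} for radial potentials. Cerami, Passaseo and Solimini \cite{CPS} proved it without symmetry, provided $a-1$ is small and
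\begin{equation}\label{slow}
(a(x)-1)e^{\eta|x|}\to+\infty\quad\text{for some }\eta\in(0,1).
\end{equation}
See \cite{AW,DWY,MP} for further results. In \cite{DWY} condition \eqref{slow} is proposed as the optimal one. Slow decay from below gives instead infinitely many sign-changing solutions \cite{CDS}.

Cerami and Molle \cite{CM} showed that, when $a\le1$, a small competing term $b\ge0$ with slow decay restores the infinitely many positive solutions. Their starting point is a heuristic principle. Positive bumps attract each other, and a potential $a\le1$ attracts them too, so for $b=0$ only finitely many positive solutions should exist.

To our knowledge this principle has been confirmed only where moving planes apply \cite{GNN}. Other results in this direction assume a bound on the energy \cite{CDS} or prescribe the number of bumps \cite{KW}. Without such a bound there is no decomposition into bumps. Indeed $-\Delta v+v=v^p$ has many bounded positive solutions of infinite energy, and any of them could be a local limit of elements of $\cS$.

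Our purpose is to estimate the whole of $\cS$. Writing $\partial_r$ for the radial derivative, consider the following conditions.
\begin{itemize}
\item[$(h_2)$] $a,b\in C^1(\R^N)$ and, as $|x|\to\infty$, \ $\partial_ra>0$, \ $|\nabla a|=O(\partial_ra)$, \ $|\nabla b|=o(\partial_ra)$.
\item[$(h_3)$] There is $\eta\ge0$ such that, for every $\mu>0$ and all large $|x|$,
$$\partial_ra(x)\ge e^{-(\eta+\mu)|x|},\qquad 1-a(x)\le e^{-(\eta-\mu)|x|}.$$
\end{itemize}
For $\eta=0$ and $b=0$ these are the assumptions on $\nabla a$ made in \cite{CDS}. They allow power and logarithmic tails.

\begin{teo}\label{T1}
Assume $(h_1)$ and one of the following:
\begin{itemize}
\item[(A)] $(h_2)$ and $(h_3)$ hold, with $\eta<2$;
\item[(B)] $(h_2)$ and $(h_3)$ hold, $a\le1$ and $b=0$;
\item[(C)] $b=0$, $a-1\not\equiv0$ does not change sign, and $a-1=o(w^2)$ at infinity.
\end{itemize}
Then:
\begin{itemize}
\item[i)] $\cS$ is compact in $H^1(\R^N)$.
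\item[ii)] $\cS$ has finitely many connected components, and the action is constant on each.
\item[iii)] $\cS$ is finite after a generic, arbitrarily small perturbation of $a$ in any given ball (in the sense of Lemma \ref{gen}).
\item[iv)] If $b=0$ and $\Gamma=(a-1)*w^2$ is a Morse function, then $\Gamma$ has a finite number $\ell$ of critical points. For small $\e>0$ the problem with potential $1+\e(a-1)$ has exactly $\ell$ positive solutions.
\end{itemize}
\end{teo}

Components appear in ii) because a nonradial solution for a radial potential generates a continuum of solutions. The next result needs no condition on the sign or the shape of the coefficients. Let $k_N$ be the kissing number of $\R^N$, that is, the largest number of unit vectors with mutual scalar products at most $1/2$.

\begin{teo}\label{T2}
Let $|a-1|+|b|\le C_0w$. There is $C=C(N,p,q,C_0)$ such that every $u\in\cS$ satisfies
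$$
u(x)\le Ce^{-|x|/2}+C\sum_{j=1}^ke^{-|x-y_j|/2}
$$
for some $k\le k_N$ and $y_1,\dots,y_k\in\R^N$. In particular $\cS$ is bounded in $H^1(\R^N)$. Likewise, in any smooth exterior domain the positive $H^1_0$ solutions of $-\Delta u+u=u^p$ form a bounded set.
\end{teo}

So the bound on $\eta$ in \eqref{slow} cannot be raised if one wants arbitrarily many bumps. The competition condition of \cite{CM} is sharp too. Take $a=1-Ae^{-\eta_1\langle x\rangle}$ and $b=Be^{-\eta_2\langle x\rangle}$, where $\langle x\rangle=(1+|x|^2)^{1/2}$ and $A,B>0$ are small. By \cite{CM}, $\cS$ is unbounded if $\eta_2<\min\{\eta_1,1\}$. By Theorems \ref{T1} and \ref{T2}, it is bounded if $\eta_2>\min\{\eta_1,1\}$.

Finally, the inequality $a\le1$ alone does not imply finiteness, and our decay thresholds are exact.

\begin{teo}\label{T3}
Let $b=0$. In each of the following cases there is a continuous $a\le1$ satisfying $(h_1)$ with the stated properties.
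\begin{itemize}
\item[i)] $1-a\le\omega w$, where $\omega>0$ is any given function tending to $+\infty$, and $\cS$ is unbounded.
\item[ii)] $1-a=O(w^2)$, and the action takes infinitely many values on $\cS$.
\item[iii)] $a$ is smooth, $(h_3)$ holds with $\eta=0$, and the action takes infinitely many values on $\cS$.
\end{itemize}
\end{teo}

We do not address the question, raised in \cite{DWY}, whether $\cS\ne\emptyset$ for every potential satisfying $(h_1)$.

Our method replaces bumps by \emph{chords}, the segments that superlevel sets cut on parallel lines. Each chord satisfies an exact balance of forces, and any two chords attract each other, whatever the shape of the solution. The second fact is the infinitesimal form of continuous Steiner symmetrization, which was used to prove symmetry by Brock \cite{Br} and, for interaction energies, by Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}. Here there is no symmetry to prove. We sum the forces only over the chords whose midpoints lie beyond a distant hyperplane, and obtain quantitative estimates.

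Section 2 collects preliminary estimates and Section 3 introduces the chords. Section 4 treats cases (A) and (B). Section 5 treats Theorem \ref{T2} and case (C). Section 6 completes the proof of Theorem \ref{T1}. The examples are in the appendix.

\section{Variational framework and preliminary estimates}

We write $\|\cdot\|$ and $|\cdot|_s$ for the norms of $H^1(\R^N)$ and $L^s(\R^N)$, and $w_y=w(\cdot-y)$. The letters $c,C$ denote positive constants. The elements of $\cS$ are the nonzero critical points of the action
$$
I(u)=\int_{\R^N}\Big(\frac{|\nabla u|^2+au^2}2+\frac{b\,(u^+)^{q+1}}{q+1}-\frac{(u^+)^{p+1}}{p+1}\Big)dx .
$$
For $0<\e\le1$, $\cS_\e$ denotes the set of positive solutions for the coefficients $a_\e=1+\e(a-1)$ and $\e b$.

Put $W(s)=(1+s)^{-(N-1)/2}e^{-s}$, $W(x)=W(|x|)$ and $W_y=W(\cdot-y)$. We use the following classical facts \cite{GNN,K,AM}. The positive $H^1$ solutions of
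$$(P_\infty)\qquad -\Delta v+v=v^p\quad\text{in }\R^N$$
are the translates of $w$. Moreover $cW\le w\le CW$, and the kernel of the linearization at $w$ is spanned by the functions $\partial_jw$.

The fundamental solution $G_\Lambda$ of $-\Delta+\Lambda$, $\Lambda>0$, is radial, has negative radial derivative, and belongs to $W^{1,1}$. For $G=G_1$, the ratios $G/W$ and $|\nabla G|/W$ have a positive limit at infinity. We have
\begin{equation}\label{W1}
W(x)W(y)\le W(|x|+|y|)\le W(x+y),\qquad W(s+t)\le e^{-t}W(s).
\end{equation}
Consequently
\begin{equation}\label{W2}
(G+|\nabla G|)*e^{-\tau|\cdot|}\le
\begin{cases}CW&\text{if }\tau>1,\\ Ce^{-\tau|\cdot|}&\text{if }0<\tau<1.\end{cases}
\end{equation}
We shall also use
\begin{equation}\label{W3}
(W^2*W^2)(y)\le C(1+|y|)^{1/2}W(y)^2\le CW(2y).
\end{equation}
To check it, restrict by symmetry to $|x|\le|x-y|$. There the integrand is at most $CW(y)^2(1+|x|)^{1-N}e^{-2(|x|+|x-y|-|y|)}$. The last bracket is at least $|x|-x\cdot y/|y|$, and at least $|x|$ when $|x|\ge|y|$. Now integrate in polar coordinates.

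Fix $\sigma\in(1/2,1)$ with $p\sigma>1$, and with $2\sigma>\eta$ in case (A).

\begin{lemma}\label{bounds}
Let $|a-1|+|b|\le\varrho(|x|)$, where $\varrho$ is bounded and tends to $0$. There are $M,C,R_0$ and $\delta\in(0,w(0))$, depending only on $N,p,q,\sigma,\varrho$, such that for every $u\in\cS$ the set $\Sigma=\{u\ge\delta\}\cup\overline{B_{R_0}(0)}$ is compact and
\begin{equation}\label{dec}
u\le M,\qquad|\nabla u|\le Mu,\qquad u(x)\le Ce^{-\sigma\dist(x,\Sigma)} .
\end{equation}
If $a\ge1$ and $b=0$, the ball can be omitted from $\Sigma$.
\end{lemma}

\begin{proof}
By elliptic regularity $u$ is $C^1$ and tends to $0$ at infinity. If the maxima of a sequence of solutions diverged, rescaling at the maximum points would give a bounded positive solution of $-\Delta v=v^p$ in $\R^N$. No such solution exists \cite{GS}. Thus $u\le M$ and $|\Delta u|\le Cu$. The gradient bound follows from Harnack's inequality and interior estimates.

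Take $\sigma_1\in(\sigma,1)$. For small $\delta$ and large $R_0$ we have $\Delta u\ge\sigma_1^2u$ outside $\Sigma$. In the largest ball centred at $x$ that misses $\Sigma$, compare $u$ with a multiple of $y\mapsto\int_{S^{N-1}}e^{\sigma_1(y-x)\cdot\theta}d\theta$. This gives the last inequality.
\end{proof}

In particular, suppose that $u_n$ are solutions as in the lemma, with the same $\varrho$, that $|x_n|\to\infty$ and that $u_n(x_n)\ge\delta$. Then a subsequence of $u_n(x_n+\cdot)$ converges in $C^1_{\rm loc}$ to a bounded positive solution of $(P_\infty)$. The next lemma concerns such limits. Its proof is the usual test for stable solutions (see \cite{F}).

\begin{lemma}\label{mono}
Let $v$ be a bounded positive solution of $(P_\infty)$, $|e|=1$, and $v(se)\to0$ as $s\to+\infty$. Then $\partial_ev>0$ at some point.
\end{lemma}

\begin{proof}
Otherwise $-\partial_ev$ is a positive solution of the linearized equation. Hence $\int(|\nabla\phi|^2+\phi^2-pv^{p-1}\phi^2)\ge0$ for compactly supported $\phi$. Take $\phi=v\xi^k$, where $k=\frac{p+1}{p-1}$ and $\xi$ is a standard cut-off between $B_R(0)$ and $B_{2R}(0)$. We get
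$$(p-1)\int v^{p+1}\xi^{2k}\le k^2\int v^2\xi^{2k-2}|\nabla\xi|^2 .$$
By H\"older's inequality $\int_{B_R(0)}v^{p+1}\le CR^{N-2k}$. This is impossible because $2k>N$.
\end{proof}

\begin{lemma}\label{gen}
Assume $(h_1)$. Let $B$ be a ball and $\zeta\in C_c^\infty(B)$, with $0\le\zeta\le1$ and $\zeta\not\equiv0$. For $\phi$ in a residual subset of $\{\phi\in C^1(\overline B):0<\phi<\inf a\}$, all positive solutions for the potentials $a\pm\zeta\phi$ are nondegenerate.
\end{lemma}

\begin{proof}
The map $(u,\phi)\mapsto I'(u)\pm\zeta\phi u\in H^{-1}$, $u\ne0$, is $C^1$. Its derivative in $u$ is symmetric and Fredholm of index zero. Suppose that, at a zero of the map, $z\in H^1$ annihilates the range of the full derivative. Then $z$ solves the linearized equation and $\zeta uz=0$. So $z=0$ by unique continuation. Thus $0$ is a regular value, and the Sard--Smale transversality theorem \cite{ST} gives the claim.
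\end{proof}

\section{Chords and balance of forces}

Let $g$ be continuous, positive and exponentially decaying. Fix a unit vector $e$ and $\lambda>0$, and write $x=(x_1,x')$ with $x_1=x\cdot e$.

A \emph{chord} of level $t>0$ is a connected component $J=(\alpha,\beta)\times\{x'\}$ of the intersection of $\{g>t\}$ with a line parallel to $e$. Its midpoint is $c(J)=(\alpha+\beta)/2$. The endpoints of the chord through a point depend semicontinuously on the point and on the level, so the quantities below are measurable. We integrate over chords by setting
$$\int F(J)\,dJ=\int_0^\infty dt\int_{\R^{N-1}}dx'\sum_JF(J).$$
Let $g_+(x)$ be the measure of the set of levels $t<g(x)$ whose chord through $x$ has $c(J)>\lambda$. Put $g_-=g-g_+$. Then
\begin{equation}\label{cake}
\int g_+\phi\,dx=\int_{c(J)>\lambda}\Big(\int_J\phi\Big)dJ,
\end{equation}
and similarly for $g_-$. Finally set
$$
x^*=(\lambda+|x_1-\lambda|,x'),\qquad \psi=\partial_eG_\Lambda*g_+,\qquad A(e,\lambda)=\int g_-\psi\,dx .
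$$
For all $x,z\in\R^N$,
\begin{equation}\label{refl}
|x|\le|x^*|\le|x|+2\lambda,\qquad |x|+|x^*-z|\ge\max\{2\lambda-z\cdot e,\ |z|-2\lambda\}.
\end{equation}
For segments $J,J'$ on different lines define
$$\cF(J,J')=\int_{x\in J'}\int_{y\in J}\partial_eG_\Lambda(x-y).$$

\begin{prop}\label{chords}
\begin{itemize}
\item[i)] If a chord with $c(J)>\lambda$ contains $x$, it contains $x^*$. Hence its level is less than $g(x^*)$, and $g_+(x)\le g(x^*)$.
\item[ii)] If $x_1\le\lambda$, every chord with $c(J)>\lambda$ gives a nonnegative contribution to $\psi(x)$.
\item[iii)] If $c(J')<c(J)$, then $\cF(J,J')>0$, and $\cF(J,J')$ increases when $J'$ is extended to the left.
\item[iv)] We have
\begin{equation}\label{A}
-\int g_+\,\partial_e(G_\Lambda*g)\,dx=A(e,\lambda)=\iint_{c(J')\le\lambda<c(J)}\cF(J,J')\,dJ\,dJ'\ge0 .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
If $x_1<\lambda$, then $x^*$ lies between $x$ and its mirror image about the midpoint of $J$. This proves i).

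For $J=(\alpha,\beta)\times\{y'\}$ and $x'\ne y'$, put $\phi(s)=\int_\alpha^\beta G_\Lambda(s-y_1,x'-y')\,dy_1$. This function is symmetric about $c(J)$. For $s<c(J)$,
$$\phi'(s)=G_\Lambda(s-\alpha,x'-y')-G_\Lambda(s-\beta,x'-y')>0,$$
which gives ii). If $J'=(\alpha',\beta')\times\{x'\}$, then $\cF(J,J')=\phi(\beta')-\phi(\alpha')$. When $c(J')<c(J)$, the point $\beta'$ is closer to $c(J)$ than $\alpha'$ is, and iii) follows.

The kernel $\partial_eG_\Lambda$ is odd and integrable. So $\int g_+\,\partial_eG_\Lambda*g_+=0$ and $\int g_+\,\partial_eG_\Lambda*g_-=-A$. The second equality in \eqref{A} is Fubini's theorem; pairs of chords on the same line form a null set.
\end{proof}

\section{Behaviour at infinity: monotone tails}

\begin{prop}\label{locAB}
Assume $(h_1)$ and (A) or (B). There is $R$ such that $u<\delta$ outside $B_R(0)$ for all $u\in\cS_\e$ and all $\e\in(0,1]$.
\end{prop}

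\begin{proof}
Put $m=|\nabla a|+|\nabla b|$. Integrating $\partial_ra$ along rays in the shells $k\le|x|\le k+1$, and using $(h_2)$ and $(h_3)$, we find
\begin{equation}\label{mint}
\int m(x)e^{(\eta-\mu)|x|}dx<\infty\qquad\text{for all }\mu>0 .
\end{equation}

Suppose the statement false. Then there is a sequence of solutions $u\in\cS_\e$ for which a point $x_0$ of largest norm in $\{u\ge\delta\}$ satisfies $r=|x_0|\to\infty$. We omit the index of the sequence, on which no constant depends. We rotate the coordinates so that $e=x_0/r$ is fixed.

\medskip\noindent\underline{Step 1: the balance.}
Choose $\Lambda\ge1$ so large that
$$h(x,s)=s^p+(\Lambda-a_\e(x))s-\e b(x)s^q$$
satisfies $\partial_sh\ge1$ for $s\ge0$. Let $U(x,\cdot)$ be the inverse of $h(x,\cdot)$, and let $g=h(x,u)$. Then $u=G_\Lambda*g$ and, by \eqref{dec},
\begin{equation}\label{gdec}
u(x)\le g(x)\le Ce^{-\sigma(|x|-r)^+}.
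\end{equation}
At both ends of a chord of level $t$ we have $u=U(\cdot,t)$. Hence $\int_J\partial_eu=\int_J\partial_eU(\cdot,t)$. By \eqref{cake} and \eqref{A},
\begin{equation}\label{bal}
\int_{c(J)>\lambda}\Big(\int_J\partial_eU(\cdot,t)\Big)dJ\le0,
\qquad \partial_eU=\e\,\frac{U\partial_ea+U^q\partial_eb}{\partial_sh}.
\end{equation}
On a chord $U<u\le M$. So there $ct\le U\le t$ and $1\le\partial_sh\le C$.

\medskip\noindent\underline{Step 2: the contribution near $x_0$.}
By $(h_2)$ there is $\theta\in(0,1/2)$ such that, for large $r$, $\partial_ea\ge\frac12\partial_ra$ in $\mathcal B=B_{\theta r}(x_0)$. So on the part of any chord lying in $\mathcal B$ we have
$$\partial_eU\ge c\,\e\,t\,\partial_ra>0 .$$

Along a subsequence, $u(x_0+\cdot)$ converges to a positive solution $v\le Ce^{-\sigma x_1}$ of $(P_\infty)$. Also $g(x_0+\cdot)\to v^p+(\Lambda-1)v$ locally uniformly. By Lemma \ref{mono} there are $\bar x$ and $s_1<0<s_2$ with $v(\bar x+s_ie)<v(\bar x)$ for $i=1,2$.

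Hence there are a ball $B$ and an interval $T\subset(0,\infty)$ with the following property. For $x\in x_0+B$ and $t\in T$, the chord of level $t$ through $x$ exists and lies between $x+s_1e$ and $x+s_2e$. Fix $K>0$ so that all these chords have midpoint greater than $\lambda:=r-K$. By $(h_3)$, for any fixed $\mu>0$ and large $r$, they contribute to \eqref{bal} at least
\begin{equation}\label{gain}
\e\,e^{-(\eta+\mu)r}.
\end{equation}

\medskip\noindent\underline{Step 3: the negative contributions.}
We have $|x^*|^2\ge\lambda^2+|x-\lambda e|^2$. So there is $\kappa>0$ such that
\begin{equation}\label{far}
|x^*|\ge(1+\kappa)r\qquad\text{for }x\notin\mathcal B .
\end{equation}

Let $\eta<2$. By Proposition \ref{chords} i), the points outside $\mathcal B$ contribute to \eqref{bal} at most $C\e\int_{\R^N\setminus\mathcal B}m(x)g(x^*)^2dx$ in absolute value. For these points, \eqref{refl} and \eqref{far} give
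$$|x^*|-r\ge r-|x|-2K\qquad\text{and}\qquad|x^*|-r\ge c(r+|x|).$$
We combine the two inequalities with weights $\eta$ and $2\sigma-\eta$. By \eqref{gdec}, for some $\gamma>0$,
$$g(x^*)^2\le Ce^{-(\eta+\gamma)r}e^{(\eta-\gamma)|x|}.$$
By \eqref{mint} the contribution is $O(\e e^{-(\eta+\gamma)r})$. Taking $\mu<\gamma$ in \eqref{gain}, we contradict \eqref{bal}.

Let now $\eta\ge2$, so that $a\le1$ and $b=0$. Chords contained in $\mathcal B$ contribute positively. Let $J$ be any other chord with $c(J)>\lambda$. By Proposition \ref{chords} i) and \eqref{far}, its right end $z$ satisfies $|z|\ge(1+\kappa)r$.

If $|J|\le1$, we use $\int_J\partial_eU\ge-C\e\int_Jm$. If $|J|>1$, we note that $U$ is an increasing Lipschitz function of $a_\e$, and that $a_\e\le1$ at the left end. This gives $\int_J\partial_eU\ge-C\e(1-a(z))|J|$. So the negative contributions total at most
$$
C\e\int_{|x|\ge(1+\kappa)r-1}m\,dx+C\e\sup_{|x|\ge(1+\kappa)r}(1-a)\int g\,dx\le C\e\,r^Ne^{-(\eta-\mu)(1+\kappa)r}.
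$$
For small $\mu$ this is negligible with respect to \eqref{gain}, and \eqref{bal} is again contradicted.
\end{proof}

\section{Behaviour at infinity: short range coefficients}

In this section $|a-1|+|b|\le C_0w$. We take $\Lambda=1$ and $g=u^p$, so $g$ and $u$ have the same chords. We have
$$u=G*(g+f),\qquad f=(1-a)u-bu^q,\qquad |f|\le CWu .$$
Since $u$ takes equal values at the two ends of a chord, $\int g_+\partial_eu=0$. So \eqref{A} becomes
\begin{equation}\label{id}
0\le A(e,\lambda)=-\int f\psi\,dx\le C\int Wu\,(|\nabla G|*g_+)\,dx .
\end{equation}
By Proposition \ref{chords} i) and \eqref{dec},
\begin{equation}\label{g+}
g_+(x)\le Ce^{-p\sigma\dist(x^*,\Sigma)} .
\end{equation}

Put $t_0=\delta e^{-M}$. If $u(y)\ge\delta$, then $u>t_0$ in $B_1(y)$. The \emph{main chords} at such a point $y$ are the chords of $u$ that meet $B_1(y)$ and have level in $(t_0/2,t_0)$. Fix $D>\operatorname{diam}\{w\ge\delta\}$.

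\begin{prop}\label{sep}
There are $K$ and $R$, depending only on $N,p,q,C_0$, with the following property. If $u\in\cS$, $x,y\in\{u\ge\delta\}$ and $|x|\ge R$, then
$$|x-y|<D\qquad\text{or}\qquad|x-y|>|x|-K .$$
\end{prop}

\begin{proof}
Call $x\in\{u\ge\delta\}$ \emph{$n$-crowded} if $D\le|x-y|\le|x|-n$ for some $y\in\{u\ge\delta\}$. These points form a compact set. If the statement fails, then for every $n$ there are admissible coefficients and a solution $u$ with an $n$-crowded point of norm at least $n^2$.

Let $x_0=r\nu$, $|\nu|=1$, be an $n$-crowded point of largest norm. After a rotation, $\nu$ does not depend on $n$. Let $y_0$ be a point of $\Sigma_1=\Sigma\setminus B_D(x_0)$ nearest to $x_0$, and let $d=|x_0-y_0|$. Then $d\le r-n$. So $|y_0|\ge n$, and $u(y_0)\ge\delta$ for large $n$.

A point $z\in\Sigma_1$ with $|z|>r$ is not $n$-crowded, so $|z-x_0|>|z|-n$. Squaring, we see that every $z\in\Sigma_1$ satisfies
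\begin{equation}\label{alt}
|z|\le r,\qquad\text{or}\qquad |z|\le5r\ \text{ and }\ z\cdot\nu\le\tfrac r2+5n,\qquad\text{or}\qquad|z|>5r .
\end{equation}

\medskip\noindent\underline{Step 1.}
\emph{If $|e-\nu|\le\frac1{20}$ and $|\lambda-r|\le\frac r{10}$, then $A(e,\lambda)\le Ce^{-3r/8}$.}

By \eqref{alt}, each $z\in\Sigma$ has $z\cdot e\le r+D$ or $|z|>5r$. So \eqref{refl} gives $|x|+\dist(x^*,\Sigma)\ge3r/4$ for all $x$. By \eqref{id}, \eqref{g+} and \eqref{W2},
$$A\le C\int e^{-3|x|/4-\dist(x^*,\Sigma)}dx\le Ce^{-3r/8}\int e^{-|x|/4}dx .$$

\medskip\noindent\underline{Step 2.}
\emph{Along a subsequence, $u(x_0+\cdot)$ converges locally to a translate of $w$, and $d\to\infty$.}

Let $v$ be a limit in $C^1_{\rm loc}$. By \eqref{alt} and \eqref{dec}, $v\le Ce^{-\sigma x\cdot\nu}$. Fix $e$ with $|e-\nu|\le\frac1{20}$. For a line $l$ parallel to $e$, call a component of $\{v>t\}\cap l$ \emph{regular} if $t>0$ is a regular value of $v|_l$. All such components are bounded to the right. By Lemma \ref{mono} and Sard's theorem, at least one of them is bounded. To the unbounded ones we assign the midpoint $-\infty$.

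Suppose that two regular components satisfy $c(J')<\mu<c(J)$. Their finite endpoints are transversal. So, for large $n$ and for all nearby lines and levels, $u(x_0+\cdot)$ has chords close to $J$ and to $J'$. If $J'$ is unbounded, this means that the right end is close to that of $J'$ and the left end lies beyond any prescribed point.

Keep only those pairs whose lines are at a distance bounded away from zero. By Proposition \ref{chords} iii), $\cF\ge c$ on a set of pairs of measure at least $c$. Thus $A(e,x_0\cdot e+\mu)\ge c$, against Step 1.

Hence all regular components are bounded and have the same midpoint. By Sard's theorem on each line, $v$ is symmetric about a hyperplane orthogonal to $e$. Therefore $v\le C_e\,e^{-\sigma x\cdot\nu_e}$, where $\nu_e=\nu-2(\nu\cdot e)e$.

The vectors $\nu_e$ fill a neighbourhood of $-\nu$ in the sphere. So finitely many of them, together with $\nu$, positively span $\R^N$. It follows that $v$ decays exponentially, and $v$ is a translate of $w$. By the choice of $D$, we get $d\to\infty$.

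\medskip\noindent\underline{Step 3.}
\emph{Given $c_0>0$, there is $L$ such that the following holds for large $n$. Suppose $|(x_0-y_0)\cdot e|\ge c_0d$, and $\lambda$ lies between $x_0\cdot e$ and $y_0\cdot e$, at distance at least $L$ from both. Then $A(e,\lambda)\ge cW(d)$.}

The set $\Sigma$ does not meet $B_d(x_0)\setminus B_D(x_0)$. So, for large $L$, \eqref{dec} shows that the main chords at $x_0$ lie in $B_L(x_0)$.

Now start from a point of $B_1(y_0)$ and move by $L-1$, parallel to $e$, towards the hyperplane $\{x\cdot e=\lambda\}$. For large $d$ we reach a point at distance at least $c_0(L-1)/2-1$ from $\Sigma$. There $u<t_0/2$ if $L$ is large. So the main chords at $x_0$ and those at $y_0$ lie entirely on opposite sides of the hyperplane.

For such pairs the integrand defining $\cF$ is positive. It is at least $cW(d)$ when the two points belong to the two unit balls. The claim follows from \eqref{A}.

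\medskip\noindent\underline{Step 4: conclusion.}
Suppose $d\le r/10$. Choose $e$ with $|e-\nu|\le\frac1{20}$ and $|(x_0-y_0)\cdot e|\ge c_0d$, where $c_0>0$ is an absolute constant. Take $\lambda=(x_0+y_0)\cdot e/2$. Steps 1 and 3 give $W(r/10)\le Ce^{-3r/8}$, which is false for large $r$.

So $d>r/10$. A point $z\in\Sigma_1$ with $|z|\le r$ satisfies $z\cdot\nu\le r-d^2/(2r)$. Take $e=\nu$ and $\lambda=r-L$. By \eqref{alt},
\begin{equation}\label{behind}
z\cdot e\le\tfrac{199}{200}\,r\quad\text{or}\quad|z|>5r,\qquad\text{for all }z\in\Sigma_1 .
\end{equation}
Since $|y_0|\le2r$, Step 3 applies with $c_0=\frac1{200}$ and gives $A\ge cW(d)$. We show that, on the contrary, $A=o(W(d))$.

We have $|x^*-x_0|\ge|x-x_0|-2L$. By \eqref{g+} we can write $g_+=g_0+g_1$, where
$$g_0=\min\{g_+,Ce^{-p\sigma|x-x_0|}\},\qquad 0\le g_1\le Ce^{-\dist(x^*,\Sigma_1)}.$$
By \eqref{behind} and \eqref{refl}, $|x|+\dist(x^*,\Sigma_1)\ge\frac{301}{300}r$. We apply \eqref{W2} with $\tau=p\sigma$ for $g_0$, and with $\tau<1$ close to $1$ for $g_1$. This yields
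\begin{equation}\label{split}
|\nabla G|*g_0\le CW_{x_0},\qquad\int W\,(|\nabla G|*g_1)\,dx=o(W(r)).
\end{equation}
Write $s=|x-x_0|$. From \eqref{id} and \eqref{dec},
$$
A\le C\int W(x)W(s)\big(e^{-\sigma s}+e^{-\sigma(d-s)^+}\big)dx+o(W(r)).
$$
By \eqref{W1}, the first term in the bracket contributes at most $CW(r)\le Ce^{-n}W(d)$. For the second, \eqref{W1} gives
$$W(s)e^{-\sigma(d-s)^+}\le CW(d)e^{(1-\sigma/2)(d-s)} .$$
Also $d-s\le|x|-n$. So this term contributes at most $CW(d)e^{-n/2}\int e^{-\sigma|x|/2}dx$. Thus $A=o(W(d))$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\{y_j\}$ be a maximal subset of $\{u\ge\delta\}\setminus B_R(0)$ with mutual distances at least $D$. If $i\neq j$ and $|y_i|\ge|y_j|$, then $|y_i-y_j|>|y_i|-K$. Taking $R>K$ and squaring, we get
$$\frac{y_i\cdot y_j}{|y_i||y_j|}\le\frac12+\frac KR .$$
If $R$ is large enough, the compactness of the sphere shows that there are at most $k_N$ such points. The balls $B_D(y_j)$ and $B_R(0)$ cover $\Sigma$. So \eqref{dec} gives both the pointwise bound and the $H^1$ bound. Note that the sign of $a$ has not been used.

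In a smooth exterior domain the solutions are uniformly bounded, by the blow-up argument of \cite{GS}. Let $\chi$ be a cut-off that vanishes in a large ball containing the obstacle and equals $1$ near infinity. Fix $\bar x$ with $\chi(\bar x)=1$, and put $\tilde u=\chi u+(1-\chi)u(\bar x)$. By Harnack's inequality and interior estimates, $-\Delta\tilde u+\tilde a\tilde u=\tilde u^p$, where $\tilde a-1$ is uniformly bounded and supported in a fixed ball. So $\|\tilde u\|$ is uniformly bounded. The same then holds for $\int u^{p+1}=\|u\|^2$.
\end{proof}

\begin{prop}\label{locC}
The conclusion of Proposition \ref{locAB} holds also in case (C).
\end{prop}

\begin{proof}
Put $V=|a-1|$. Suppose that, for a sequence $u\in\cS_\e$, a point $x_0=re$ of largest norm in $\{u\ge\delta\}$ goes to infinity. Along a subsequence $e\to\bar e$ and $\e\to\bar\e$, and $u$ converges locally to some $u_0\ge0$.

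By Proposition \ref{sep}, $\Sigma\setminus B_D(x_0)$ lies in $\{z\cdot e\le r/2+C\}$. Hence the main chords at $x_0$ lie in a ball $B_L(x_0)$ of fixed radius. With $\lambda=r-L$, \eqref{behind} holds, and therefore so does \eqref{split}.

\medskip\noindent\underline{Case 1: $a\le1$.}
By \eqref{id}, $\int Vu\psi\le0$. On $\{x\cdot e\le\lambda\}$ we have $\psi\ge0$. On any fixed ball, the main chords give $\psi\ge cW(r)$, and $u\ge G*u^p\ge cW(r)$. So
$$
cW(r)^2\le\int_{x\cdot e>\lambda}Vu|\psi|\,dx\le|u|_2\,|\nabla G|_1\,|u^p|_2\sup_{|x|>\lambda}V .
$$
By Theorem \ref{T2} the right side is $o(W(r)^2)$, a contradiction.

\medskip\noindent\underline{Case 2: $a\ge1$ and $u_0\ne0$.}
Now \eqref{id} reads $A=\e\int Vu\psi$. We use \eqref{split}, the asymptotics of $\nabla G$, the bound $W_{x_0}\le W(r)/W$ and dominated convergence. Along a subsequence,
$$\psi/W(r)\to\kappa\,e^{x\cdot\bar e}\quad\text{in }L^1(W^2dx).$$
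Here $\kappa>0$, because $g_0\ge c$ on $B_1(x_0)$.

Given $t>0$, take a large ball $B$ with $u_0^p<t$ on $\partial B$. In \eqref{A} keep only the chords $J'\subset B$ whose level for $g$ exceeds $t$. This gives $A\ge\int_B(g-t)^+\psi$. Passing to the limit, and then letting $t\to0$, we get
$$\int(u_0^p-\bar\e Vu_0)\,e^{x\cdot\bar e}dx\le0 .$$
Since $u_0=G*(u_0^p-\bar\e Vu_0)$ and $u_0$ decays like $e^{-\sigma|x|}$ or faster, this integral equals $\lim_{s\to\infty}u_0(s\bar e)/G(s\bar e)$. But $G+e^{-3|x|/2}$ is a subsolution of $-\Delta+1+\bar\e V$ for large $|x|$. So $u_0\ge cG$ there, a contradiction.

\medskip\noindent\underline{Case 3: $a\ge1$ and $u_0=0$.}
The set $\{u\ge\delta\}$ is covered by balls $B_D(y_j)$, $1\le j\le k$, where $y_1=x_0$ and $k$ is fixed. The centres and their mutual distances diverge. By the last assertion of Lemma \ref{bounds} and by \eqref{W2},
$$u\le G*u^p\le C\sum_jW_{y_j}.$$

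Suppose $k\ge2$. The main chords at each $y_j$ have bounded length. As in Step 3 above,
$$A\ge c\sum_{j\ge2}W(y_1-y_j)\ge cW(2r).$$
On the other hand $Vu\le CW\sum_jW(y_j)$ by \eqref{W1}. So \eqref{id} and \eqref{split} give
$$A\le C\sum_j\int VW_{y_j}W_{y_1}\,dx+o(1)\sum_jW(r)W(y_j).$$
The last term is $o(A)$ by \eqref{W1}. For $j\ge2$, the ratio $W_{y_j}W_{y_1}/W(y_1-y_j)$ is at most $1$ and tends to $0$ pointwise, because $N\ge2$. So the corresponding integral is $o(A)$. For $j=1$ the integral is $o(W(2r))$, by \eqref{W3}, $V=o(W^2)$ and $W(r)^2=o(W(2r))$. Thus $A=o(A)$, which is absurd.

So $k=1$. From $\int u^p\partial_eu=0$ and the oddness of $\partial_eG$ we get
\begin{equation}\label{tot}
\int Vu\;\partial_eG*u^p\,dx=0 .
\end{equation}
For a large fixed $\rho$, consider
$$\mathcal C=\{x:(x_0-x)\cdot e\ge\tfrac12|x_0-x|\ge\rho\}.$$
In $\mathcal C$ we have $\partial_eG*u^p\ge cW_{x_0}$. Indeed, the part of $u^p$ in $B_\rho(x_0)$ contributes at least $cW_{x_0}$, with $c$ independent of $\rho$. By \eqref{W2}, the rest contributes at most $Ce^{-c\rho}W_{x_0}$.

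Outside $\mathcal C$ we have $W^2W_{x_0}^2\le CW(r)^2e^{-|x-x_0|}$. So that region contributes $o(W(r)^2)$ to \eqref{tot}.

Along a subsequence, $u/W(r)$ converges locally to some $\phi\ge0$, and \eqref{tot} forces $V\phi=0$. But passing to the limit in $u=G*u^p-\e G*(Vu)$ gives
$$\phi=\kappa e^{x\cdot\bar e}-\bar\e\,G*(V\phi)\qquad\text{for some }\kappa>0 .$$
Hence $\phi>0$, and so $V\equiv0$. This contradicts (C).
\end{proof}

\section{Proof of Theorem \ref{T1}}

By Propositions \ref{locAB} and \ref{locC} and Lemma \ref{bounds},
\begin{equation}\label{unif}
u+|\nabla u|\le Ce^{-\sigma|x|}\qquad\text{for all }u\in\cS_\e,\ 0<\e\le1 .
\end{equation}
Testing the equation with $u$ gives $|u|_\infty\ge c$. Together with local elliptic estimates, this proves i).

Perturb $a$ as in Lemma \ref{gen}, with the sign $+$ in case (C) with $a\ge1$, and with the sign $-$ otherwise. The hypotheses are preserved. For generic $\phi$ the solution set is then compact and discrete, hence finite. This proves iii).

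\medskip\noindent\underline{Proof of ii).}
We show that $\cS$ is a real analytic set in a suitable space. We may assume $\cS\ne\emptyset$. Put $\cL=-\Delta+a$ and $F(u)=u^p-bu^q$, and fix $\tau\in(1,q)$. For $u\in\cS$,
$$\cL(u^\tau)\le\tau u^{\tau-1}F(u)-(\tau-1)au^\tau .$$
By \eqref{unif} there is a ball $B$, independent of $u$, such that $\cL(u^\tau)+cu^\tau\le C1_B$. We can also arrange that $\cL(u-u^\tau)\ge0$ and $u^\tau\le u/2$ outside $B$.

Let $\varphi=\cL^{-1}1_B$. The first inequality gives $u\le C\cL^{-1}(u^\tau)\le C\varphi$. By i), $u\ge c$ on $\overline B$. So the maximum principle, applied to $u-u^\tau$, gives $u\ge c\varphi$. Thus
\begin{equation}\label{comp}
c\varphi\le u\le C\varphi\quad\text{for all }u\in\cS,\qquad\cL^{-1}(\varphi^\tau)\le C\varphi .
\end{equation}

Let $X$ be the space of continuous functions $z$ with finite norm $|z/\varphi|_\infty$. On the open set $\{u\in X:\inf u/\varphi>0\}$ consider
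$$\Psi(u)=u-\cL^{-1}F(u).$$
Its zero set is $\cS$. Real powers of $u/\varphi$ depend analytically on $u$ in the supremum norm. So $\Psi$ is real analytic by \eqref{comp}.

The operator $z\mapsto\cL^{-1}(F'(u)z)$ is compact in $X$. Indeed, the part coming from $\{|x|>\rho\}$ has norm at most $C\sup_{|x|>\rho}\varphi^{q-\tau}$, which tends to $0$. The remaining part is compact by local estimates and the maximum principle.

If $u_n\to u$ in $\cS$, the convergence is uniform, and $|F(u_n)-F(u)|\le o(1)\varphi^\tau$. Hence $u_n\to u$ in $X$. So $X$ and $H^1$ induce the same topology on $\cS$.

By the analytic Lyapunov--Schmidt reduction, $\cS$ is locally a real analytic subset of a finite dimensional analytic submanifold of $X$. In such a set, every point is joined to all nearby points by rectifiable arcs within the set \cite{BM}. These arcs are rectifiable in $H^1$ too, since $u=\cL^{-1}F(u)$. Along them $I'=0$, so $I$ is constant. Hence the components of $\cS$ are open in $\cS$, and $I$ is constant on each. By i) there are finitely many.

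\medskip\noindent\underline{Proof of iv).}
By \eqref{unif}, as $\e\to0$ the set $\cS_\e$ approaches $\{w_z:|z|\le R_1\}$ in $H^1$, for some fixed $R_1$.

Let $z$ range in a bounded set and let $|\e|$ be small. The implicit function theorem gives a unique $u=u(\e,z)$ near $w_z$ such that
$$
-\Delta u+a_\e u-(u^+)^p=\xi\cdot\nabla w_z\ \text{ for some }\xi\in\R^N,\qquad\int(u-w_z)\nabla w_z=0 .
$$
It is $C^1$ in $(\e,z)$ with values in $H^1$. For small $\e$, every element of $\cS_\e$ has this form for a unique $z$.

Multiply the equation by $\nabla u$ and integrate. The matrix $\int\partial_iw_z\,\partial_ju$ is invertible. So $\xi=0$ if and only if
$$H(\e,z):=-2\int(a-1)\,u\nabla u\,dx=0 .$$
The map $H$ is $C^1$, and $H(0,\cdot)=\nabla\Gamma$. So each critical point of $\Gamma$ generates exactly one branch of solutions. In particular all critical points lie in $\{|z|\le R_1\}$, and they are finitely many. For small $\e$, $H(\e,\cdot)$ has no other zero in $B_{R_1+1}(0)$. \qed

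\appendix
\section{Appendix: On the optimality of the assumptions}

Here $b=0$ and we prove Theorem \ref{T3}. The examples hold bumps in distant wells, an idea that is also used in \cite{CMP}. Let $m_\infty$ be the action of $w$ for $a\equiv1$.

We use the standard finite dimensional reduction (see \cite{AM}) in the following form. Let $a_*$ satisfy $(h_1)$ and equal $1$ outside a compact set. Let $u_*\ge0$, possibly zero, be a nondegenerate solution for $a_*$. If $|a-a_*|_\infty$ is small, there is a $C^1$ map $y\mapsto u_y$, defined for large $|y|$, such that
\begin{equation}\label{LS}
\|u_y-u_*-w_y\|\le CE(y),\qquad|I(u_y)-I(u_*+w_y)|\le CE(y)^2,
\end{equation}
where $E(y)=\|I'(u_*+w_y)\|_{H^{-1}}$. The constants depend only on $a_*$ and $u_*$. Moreover $u_y\in\cS$ whenever $y$ is a critical point of $y\mapsto I(u_y)$.

The reduction only requires $I''(u_*+w_y)$ to be uniformly invertible on the orthogonal complement of the functions $\partial_jw_y$. This holds because a normalized sequence of approximate null vectors has zero weak limit both near $0$ and near $y$, by nondegeneracy, and so tends to zero in norm.

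Fix $\zeta\in C^\infty_c(B_1(0))$ with $0\le\zeta\le1$ and $\zeta\not\equiv0$. Then $Z=\zeta*w^2\le CW^2$. Choose $\rho$ such that $Z\le Z(0)/4$ on $\partial B_\rho(0)$.

\medskip\noindent\emph{A case with unbounded energy.}
Start from $a_0=1$ and $u_0=0$. Suppose that $a_k\le1$ equals $1$ outside a compact set and has a nondegenerate solution $u_k$. By \eqref{W2}, $u_k\le CW$.

Let $|\bar y|\to\infty$. Choose $\e\to0$ with $W(\bar y)=o(\e)$ and $2\e\le\omega w$ on $B_1(\bar y)$. Put
$$a_{k+1}=a_k-(\e+\phi)\,\zeta(\cdot-\bar y),$$
where $0<\phi<\e^2$ is given by Lemma \ref{gen}.

For bounded $s,t\ge0$ we have
$$|(s+t)^p-s^p-t^p|\le C(st)^{\min\{p,2\}/2},\qquad |(s+t)^{p+1}-s^{p+1}-t^{p+1}|\le C(s^pt+st^p).$$
Together with \eqref{W1}, these give $E(y)^2\le C(\e^2+W(\bar y))=o(\e)$ for $|y-\bar y|\le\rho$, and
$$I(u_y)=\text{const}-\tfrac\e2Z(y-\bar y)+o(\e).$$
So $I(u_y)$ has an interior minimum in $B_\rho(\bar y)$. We obtain a nondegenerate solution $u_{k+1}$ with $\|u_{k+1}\|^2\ge\|u_k\|^2+\frac12\|w\|^2$.

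Take the wells disjoint, with depths less than $1/2$ that tend to zero fast enough. By the implicit function theorem, for every $k\ge1$ the potential $a=\lim a_k$ has a positive solution within distance $1$ of $u_k$. This proves i).

\medskip\noindent\emph{Two cases with infinitely many action levels.}
Let $a=1-\e\alpha$, where $\alpha\ge0$ is bounded and tends to $0$. Put $\Phi=\alpha*w^2$, and use \eqref{LS} with $a_*=1$ and $u_*=0$. Then $E^2\le\e^2|\alpha|_\infty\Phi$, so
$$I(u_y)=m_\infty-\tfrac\e2(1+O(\e))\Phi(y).$$
Suppose that there are bounded open sets $D_j$, going to infinity, with
\begin{equation}\label{trap}
\max_{\partial D_j}\Phi\le\tfrac12\sup_{D_j}\Phi .
\end{equation}
Then, for a fixed small $\e$, $I(u_y)$ has a local minimum in $D_j$ for all large $j$. The corresponding actions are less than $m_\infty$ and tend to $m_\infty$, so infinitely many of them are distinct. It remains to arrange \eqref{trap}.

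For ii), take $y_j=2^je_1$, $D_j=B_\rho(y_j)$ and
$$\alpha=\sum_{j\ge j_0}W(y_j)^2\zeta(\cdot-y_j)\le Cw^2 .$$
On $\overline D_j$, the terms with $i>j$ contribute $o(W(y_j)^2)$ to $\Phi$. Those with $i<j$ contribute at most
$$C\sum_{i<j}W(y_i)^2W(y_j-y_i)^2\le CW(y_j)^2\sum_{i\ge j_0}2^{-i(N-1)} .$$
So \eqref{trap} holds if $j_0$ is large.

For iii), choose smooth nonnegative functions $\xi,\chi,\vartheta$ as follows:
\begin{itemize}
\item $\xi=0$ on $(-\infty,1]$ and $\xi=1$ on $[2,\infty)$;
\item $\chi$ is nonincreasing, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$;
\item $\vartheta\not\equiv0$ is supported in the unit ball of $\R^{N-1}$.
\end{itemize}
With $R_j=j!$ and $\e_j=e^{-\sqrt{R_j}}$, put
$$
\alpha_j(x)=\xi(x_1)\,\chi\Big(\frac{x_1}{R_j}\Big)\,\vartheta\Big(\frac{R_jx'}{x_1}\Big),\qquad\alpha=e^{-\langle x\rangle^{3/4}}+\sum_{j\ge3}\e_j\alpha_j .
$$
Then $\alpha$ is smooth, and $\partial_r\alpha_j\le0$ for $|x|\ge3$. So $(h_3)$ holds with $\eta=0$.

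The functions $\Phi_j=\alpha_j*w^2$ satisfy
$$\Phi_j(R_je_1)\ge c,\qquad\Phi_j(y)\le C\min\Big\{\Big(\frac{1+|y|}{R_j}\Big)^{N-1},\ e^{-(|y|-3R_j)^+}\Big\}.$$
On the closure of $D_j=\{\theta R_j<|y|<4R_j\}$ we therefore have $\Phi=\e_j(\Phi_j+o(1))$. So \eqref{trap} holds for a small fixed $\theta$ and all large $j$. In particular, the condition $|\nabla a|=O(\partial_ra)$ cannot be removed from $(h_2)$. \qed

\end{document}
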